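\documentclass[preprint]{revtex4-1}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\numberwithin{theorem}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Av}{Av}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\TV}{TV}

\begin{document}
\title{Optimal Conditions for the Rounding by Quenched Disorder of First Order Transitions in Two-Dimensional Quantum Systems}
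\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find optimal conditions, on the disorder and on the range of the interaction, for i.i.d.\ quenched randomness to round first order transitions in the conjugate order parameter of two-dimensional quantum lattice systems. Rounding holds for all finite range systems at $T>0$ if and only if the law of the disorder has infinite support, and at $T=0$ if and only if it has no atoms. For long range interactions and non-atomic disorder it holds whenever the interaction per unit length across a boundary of size $L$ is $o((\log L)^{3/4})$, and here $o$ cannot be replaced by $O$. For pair interactions of size $r^{-3}(\log r)^{-\gamma}$ the threshold is therefore $\gamma=1/4$. The results strengthen the theorem of Aizenman, Greenblatt and Lebowitz, and also its classical predecessor.
\end{abstract}
\maketitle

\section{Introduction}

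In low dimensions even weak quenched disorder can remove the discontinuity at a first order phase transition. This was predicted by Imry and Ma~\cite{IM}, proven for classical systems by Aizenman and Wehr~\cite{AW}, and extended to quantum systems by Aizenman, Greenblatt and Lebowitz~\cite{AGL}. Later work made the effect quantitative for Gaussian disorder, both in the random field Ising model~\cite{DX,AHP,DW} and in general classical systems~\cite{DHP}.

The general theorem for $d\le2$ has two restrictions which the Imry--Ma argument does not explain. First, the law of the disorder is required in Ref.~\onlinecite{AGL} to be absolutely continuous at $T=0$ and, in the absence of a monotonicity property, to have no isolated atoms at $T>0$. Second, in $d=2$ the interaction across a boundary must be at most proportional to its length. Ding, Huang and Maia~\cite{DHM} showed that an additional factor $\log L$, as produced by inverse cube couplings, allows long range order. To our knowledge the intermediate range has remained open.

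Here we replace each restriction by an optimal one. For the disorder we keep the comparison of a surface bound with a central limit theorem~\cite{AW,AGL}, and add a unique continuation property of the response to a single field variable, valid also at infinite field. For the interaction the central limit theorem is insufficient. We instead resample the disorder along an interface which is rough on many scales, in a way which preserves its law. The geometry and the exponent $3/4$ come from the matching theorem of Leighton and Shor~\cite{LS} and from the work of Ding and Wirth~\cite{DW} on the Ising model. The resampling takes the place of the monotonicity used in the latter.

We begin with two examples, and then give the general statements.

\section{Examples of rounding and of its failure}

\subsection{Transverse field Ising model with long range couplings}

On $\Z^2$, with $|\cdot|$ the maximum norm, consider
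\begin{equation}\label{tfim}
H=-\sum_{\{x,y\}}J(x-y)\sigma_{3,x}\sigma_{3,y}-\lambda\sum_x\sigma_{1,x}-\sum_x(h+\epsilon\eta_x)\sigma_{3,x},
\end{equation}
and let
\begin{equation}
J_\gamma(z):=|z|^{-3}\,[\log(2+|z|)]^{-\gamma}.
\end{equation}
For independent standard Gaussian $\eta_x$, Theorems~\ref{thm:range} and~\ref{thm:sharp} give:

\emph{If $|J|\le CJ_\gamma$ with $\gamma>1/4$, the magnetization is continuous in $h$ for all $\lambda$, $\epsilon\ne0$ and $\beta\le\infty$. If $J=J_\gamma$ with $0\le\gamma\le1/4$ and $\lambda=0$, it jumps at $h=0$ when $\epsilon$ and $1/\beta$ are small.}

The results of Refs.~\onlinecite{AW,AGL,DHM} cover $\gamma>1$ and $\gamma=0$. For $J$ of finite range, with arbitrary signs, Theorem~\ref{thm:law} gives continuity at $\beta<\infty$ also for discrete fields with infinitely many values, such as Poisson variables.

\subsection{A first order transition in the presence of bimodal disorder}\label{sec:bimodal}

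Let each site of $\Z^2$ have eight classical states, each carrying a sign $\sigma$ and a pair of integers $(i,j)$:
\[
\sigma=+1:\ (3,1),\,(1,3),\,(1,1),\,(1,1);\qquad
\sigma=-1:\ (2,2),\,(2,2),\,(2,0),\,(0,2).
\]
With $e$ a unit lattice vector and $\eta_x=\pm1$ independent fair signs, set
\begin{equation}
H=-J\sum_{\langle x,y\rangle}\sigma_x\sigma_y+\sum_x(h+\epsilon\eta_x)\kappa_x,\qquad \kappa_x=i_x+j_{x-e}.
\end{equation}

\emph{For every $\epsilon\neq0$, and every finite $\beta J$ above the Ising critical value, the density of $\kappa$ jumps at $h=0$.}

To see this we sum over the four states of given $\sigma_x$, as in the decoration transformation~\cite{Fisher}. With $z=e^{-\beta(h+\epsilon\eta_x)}$ and $w=e^{-\beta(h+\epsilon\eta_{x+e})}$ the resulting weights are
\[
Z_+=z^3w+zw^3+2zw,\qquad Z_-=2z^2w^2+z^2+w^2,
\]
so that $Z_+-Z_-=(zw-1)(z-w)^2$. Write $Z_\pm=e^{c_x(h)\pm b_x(h)}$. At $h=0$ either $z=w$ or $zw=1$, hence $b_x(0)=0$. On the other hand $b_x'(0)\le0$, with strict inequality when $\eta_x\ne\eta_{x+e}$. Let $p_I$ and $m_I>0$ be the pressure and the spontaneous magnetization of the pure Ising model. Jensen's inequality in its plus and minus states bounds the quenched free energy density $\F$:
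\begin{equation}\label{kink}
-\beta\F(h)\ \ge\ p_I+\Av c_0(h)+m_I\,|\Av b_0(h)|,
\end{equation}
where $\Av$ is the disorder average. Equality holds at $h=0$, where the right side has a convex kink. Thus $\F$ is not differentiable there.

\section{The general setting}

\subsection{The Hamiltonian}

We use the framework of Ref.~\onlinecite{AGL}. Each site of $\Z^d$ carries a copy of a finite dimensional Hilbert space, and
\begin{equation}
H=\sum_BQ_B+\sum_x(h+\epsilon\eta_x)\kappa_x .
\end{equation}
The Hermitian operators $Q_B$ act on finite sets $B$, are translation invariant, and satisfy $\sum_{B\ni0}\|Q_B\|<\infty$. The $\kappa_x$ are the translates of a Hermitian operator $\kappa_0$ acting on a cube $X$ centered at the origin. The $\eta_x$ are i.i.d.\ with a law $\nu$ which has a finite moment of some order greater than $2$. The symbol $\Av$ denotes the average over $\eta$ and any auxiliary random variables, and $c,C$ denote positive constants which may change from line to line.

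The range of the interaction is measured by the nondecreasing function
\begin{equation}
s(L):=\sum_{B\ni0}\|Q_B\|\,\min(\diam B,\,L).
\end{equation}
For the couplings $J_\gamma$ in $d=2$, with $\gamma<1$, it is of order $(\log L)^{1-\gamma}$.

\subsection{The quenched free energy}

For a Hermitian matrix $H$ let $F(H)=-\beta^{-1}\log\Tr e^{-\beta H}$, and let $\langle\cdot\rangle_H$ be the Gibbs state. At $\beta=\infty$ both are defined as limits. We use three standard inequalities.

\begin{proposition}
For Hermitian $H,U$ and $0<\beta\le\infty$,
\begin{gather}
|F(H+U)-F(H)|\le\|U\|,\label{lip}\\
F(H+U)-F(H)\le\langle U\rangle_H .\label{concave}
\end{gather}
For $\beta<\infty$ and complex $z$,
\begin{equation}\label{strip}
\left|\Tr e^{-\beta(H+zU)}/\Tr e^{-\beta H}-1\right|\le e^{\beta|z|\|U\|}-1 .
\end{equation}
\end{proposition}
For the first two see Ref.~\onlinecite{Ruelle}. The third follows from the Dyson series and H\"older's inequality for traces.

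Let $F_K^h(\eta)$ be the free energy of $\Gamma_K=[-K,K]^d\cap\Z^d$ with periodic boundary conditions, keeping the terms with $\diam B\le K$. The limit
\begin{equation}
\F(h):=\lim_{K\to\infty}F^h_K(\eta)/|\Gamma_K|
\end{equation}
exists almost surely and in mean. It is nonrandom and concave in $h$, is the same for free or fixed boundary conditions, and is continuous in $\beta$ at $\beta=\infty$ (Ref.~\onlinecite{AGL}, Sec.~III; summable interactions are reduced to finite range ones by \eqref{lip}).

\section{The main results}

\subsection{Thermodynamic statements}

\begin{theorem}\label{thm:law}
Let $d\le2$ and $\epsilon\ne0$, and let the interaction have finite range. Then $\F$ is differentiable at every $h$ if either
\begin{enumerate}
\item $\beta<\infty$ and $\supp\nu$ is an infinite set, or
\item $\beta=\infty$ and $\nu$ has no atoms.
\end{enumerate}
When $\supp\nu$ has a finite accumulation point, finite range may be replaced by $s(L)=O(L^{1-d/2})$.
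\end{theorem}

\begin{theorem}\label{thm:range}
Let $d=2$ and $\epsilon\neq0$. Suppose that $\beta<\infty$ and $\supp\nu$ has no isolated points, or that $\beta=\infty$ and $\nu$ has no atoms. If
\begin{equation}\label{crit}
\liminf_{L\to\infty}\frac{s(L)}{(\log L)^{3/4}}=0,
\end{equation}
then $\F$ is differentiable at every $h$.
\end{theorem}

The conditions on $\nu$ in the first theorem, and condition \eqref{crit} in the second, are optimal.

\begin{theorem}\label{thm:sharp}
Let $d=2$.
\begin{enumerate}
\item Fix $\epsilon\ne0$, $\beta$ and $\nu$. If $\beta<\infty$ and $\supp\nu$ is finite, or if $\beta=\infty$ and $\nu$ has an atom, there is a classical nearest neighbor system for which $\F$ is not differentiable at $h=0$.
\item Consider \eqref{tfim} with $\lambda=0$, standard Gaussian fields and $J=J_\gamma$, $0\le\gamma\le1/4$. There are $\epsilon_0>0$ and $\beta_0<\infty$ such that $\F$ is not differentiable at $h=0$ for $|\epsilon|\le\epsilon_0$ and $\beta_0\le\beta\le\infty$.
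\end{enumerate}
\end{theorem}

\subsection{Consequences and scope}

{\it i.} By the convexity argument of Ref.~\onlinecite{AGL}, Sec.~IV\,C, differentiability implies that for almost every $\eta$ the volume average of $\langle\kappa_x\rangle$ converges to $\partial\F/\partial h$ for all boundary conditions. Theorems~\ref{thm:law} and~\ref{thm:range} thus exclude long range order in $\kappa$.

{\it ii.} For pair interactions in $d=2$, the decay condition (A.1) of Ref.~\onlinecite{AGL} amounts to $\sup_Ls(L)<\infty$. Inverse cube decay is listed there as admissible, but it violates that condition by a logarithm, and the conclusion fails for it~\cite{DHM}.

{\it iii.} We do not prove that \eqref{crit} suffices for laws with isolated atoms. Also, particular systems may be rounded by finitely supported disorder, as are the monotone ones at $T>0$~\cite{AW,AGL}.

{\it iv.} We do not extend the result of Ref.~\onlinecite{AGL} on continuous symmetry in $d\le4$. At $T=0$ that statement also needs a restriction on atoms, namely those of $|\vec\eta|$. For instance, take independent sites, each the direct sum of a singlet of energy $-\epsilon<0$ and a spin $1$ coupled to $\vec h+\epsilon\vec\eta$, with $\vec\eta$ uniform on the unit sphere. Then $\F=-\Av\max(\epsilon,|\vec h+\epsilon\vec\eta|)=-\epsilon-|\vec h|/4+O(|\vec h|^2)$.

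\section{The free energy differences}

We fix $h$ and $\beta$, and assume without loss of generality that $\epsilon>0$ and $\|\kappa_0\|\le1$. Let $m_+\le m_-$ be the right and left derivatives of $\F$ at $h$. Following Ref.~\onlinecite{AGL}, we reach the two phases through small shifts of the uniform field.

The mean of $\langle\kappa_0\rangle$ is a supergradient of the concave function $h\mapsto\Av F_K^h/|\Gamma_K|$. We can therefore choose $1\ge\delta_n\downarrow0$ and $K_n\uparrow\infty$ so that the systems in $\Gamma_{K_n}$ with fields $h\pm\delta_n$ satisfy $\Av\langle\kappa_0\rangle\to m_\pm$. Denote their free energies by $F_n^\pm(\eta)$ and their expectations of $\kappa_x$ by $m^\pm_{n,x}(\eta)$. Let $\eta^t$ be $\eta$ with $\eta_0$ replaced by $t$, and for finite $A$ put
\begin{gather*}
D_n:=F_n^+-F_n^-,\qquad G_{n,A}:=\Av[D_n|\eta_A]-\Av D_n,\\
\varphi_n^\pm(t):=\Av[F_n^\pm(\eta^t)-F_n^\pm(\eta^0)].
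\end{gather*}

\begin{lem}\label{lem:limits}
Along a subsequence, which we fix from now on:
\begin{enumerate}
\item $G_{n,A}\to G_A$ in $L^2$. The family $G_A$ is translation covariant, $\Av[G_A|\eta_B]=G_B$ for $B\subset A$, and $\|G_A-G_{A\setminus\{0\}}\|_2^2\le4\epsilon^2\Var\eta_0$.
\item $m^\pm_{n,x}\to M^\pm_x$ weakly in $L^2$, where $M_x^\pm$ is translation covariant and $|M^\pm_x|\le1$.
\item $\varphi_n^\pm\to\varphi^\pm$ pointwise, with $\varphi^\pm$ concave. If $\beta<\infty$ or $\nu$ has no atoms, then $\mu^\pm:=(\varphi^\pm)'/\epsilon$ exists $\nu$-almost everywhere, and
\begin{equation}\label{mu}
\Av[M_0^\pm|\eta_0]=\mu^\pm(\eta_0),\qquad m_\pm=\int\mu^\pm\,d\nu .
\end{equation}
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{lip}, $F_n^\pm$ is $\epsilon$-Lipschitz in each $\eta_x$. This gives the stated $L^2$ bound, and $|G_{n,A}|\le2\epsilon\sum_{x\in A}(|\eta_x|+\Av|\eta_0|)$. The limits exist by the Arzel\`a--Ascoli theorem, dominated convergence, weak compactness and diagonal extraction. Covariance is inherited from the periodic boundary conditions; for $M^\pm_x$ one tests against local functions.

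By \eqref{concave}, $\epsilon\Av m^\pm_{n,0}(\eta^t)$ is a supergradient of $\varphi_n^\pm$ at $t$. It therefore converges to $(\varphi^\pm)'(t)$ wherever this derivative exists, which is outside a countable set. For $\beta<\infty$ that set is empty, since \eqref{strip} bounds $(\varphi_n^\pm)''$ uniformly. Dominated convergence gives \eqref{mu}.
\end{proof}

\section{An upper bound on the free energy difference}

For finite $A$ let $A^+=A+X$, and let $\partial A$ be the set of $y\notin A$ for which $y+X$ meets $A^+$. Let $\per A$ be the number of nearest neighbor edges leaving $A$. Define
\begin{equation}\label{V}
V_A(\eta):=\sum_{B\cap A^+\ne\emptyset,\ B\not\subset A^+}\|Q_B\|+\sum_{y\in\partial A}(|h|+1+\epsilon|\eta_y|).
\end{equation}
The next estimate is a form of the surface bound of Refs.~\onlinecite{AW,AGL} in which the two systems may have different disorder away from $A$.

\begin{lem}\label{lem:surface}
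If the fields $\zeta,\zeta'$ agree on $A\cup\partial A$ and $v$ is supported in $A$, then for large $n$
\begin{equation}\label{surface}
\big|[F_n^+(\zeta+v)-F_n^+(\zeta)]-[F_n^-(\zeta'+v)-F_n^-(\zeta')]\big|\le4V_A(\zeta)+4\delta_n|A| .
\end{equation}
Moreover,
\begin{equation}\label{AvV}
\Av V_A\le C\per A+C\sum_{B\ni0}\|Q_B\|\min(\per A\cdot\diam B,\ |A|).
\end{equation}
\end{lem}
\begin{proof}
Remove from each of the four Hamiltonians the terms listed in \eqref{V}. By \eqref{lip} each free energy changes by at most $V_A(\zeta)$. What remains is the sum of a part acting in $A^+$, which involves only the fields in $A$, and a part acting outside $A^+$, which does not involve them. The outer parts cancel within each bracket. The inner parts can be paired so that they differ by $2\delta_n\sum_{x\in A}\kappa_x$. This proves \eqref{surface}.

We have $|\partial A|+\per A^+\le C\per A$, and hence
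$|A^+\triangle(A^++z)|\le C\min(|z|\per A,|A|)$.
Fix $y_0\in B$. At most $\sum_{y\in B}|A^+\triangle(A^++y-y_0)|$ translates of $B$ meet both $A^+$ and its complement, and exactly $|B|$ translates contain $0$. This gives \eqref{AvV}.
\end{proof}

Taking $\zeta=\zeta'$, averaging, and letting $n\to\infty$, we find that almost surely
\begin{equation}\label{Gbound}
|G_{\Gamma_L}|\le4\Av V_{\Gamma_L}\le CL^{d-1}(1+s(L)).
\end{equation}

\section{Stochastic lower bounds}

\subsection{Fluctuations on a single scale}

\begin{lem}\label{lem:clt}
If $d\le2$ and $s(L)=O(L^{1-d/2})$, then $G_A=0$ almost surely for every finite $A$.
\end{lem}
\begin{proof}
Use the Hoeffding decomposition $G_A=\sum_{\emptyset\ne B\subset A}w_B$, where $w_B=\sum_{B'\subset B}(-1)^{|B\setminus B'|}G_{B'}$. The $w_B$ are orthogonal and translation covariant, and $\sum_{B\ni0}\|w_B\|_2^2<\infty$ by Lemma~\ref{lem:limits}. Put $b^2=\sum_{B\ni0}\|w_B\|_2^2/|B|$, and let $b_R^2$ be the same sum restricted to $\diam B\le R$.

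The variables $\sum_{B\ni x,\,\diam B\le R}w_B/|B|$ form a stationary, finitely dependent field. Their sum over $\Gamma_L$, divided by $|\Gamma_L|^{1/2}$, thus converges in law to $N(0,b_R^2)$. The squared $L^2$ distance of that sum from $G_{\Gamma_L}$ is at most $(b^2-b_R^2)|\Gamma_L|+O(L^{d-1})$ at fixed $R$. Hence $G_{\Gamma_L}/|\Gamma_L|^{1/2}\to N(0,b^2)$. By \eqref{Gbound} these ratios are uniformly bounded, so $b=0$ and all $w_B$ vanish.
\end{proof}

\subsection{Resampling the disorder in a block}

In the rest of this section we assume the hypothesis on $\nu$ of Theorem~\ref{thm:range}, and that $m_+<m_-$.

\begin{lem}\label{lem:block}
There is $c_1>0$ such that for every finite $\Omega\subset\Z^2$ of sufficiently large cardinality one can construct, from $\eta_\Omega$ and independent auxiliary variables, a sign $\omega$ and a bounded field $v$ supported in $\Omega$ with the following properties:
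\begin{enumerate}
\item $\omega$ is a fair sign which depends only on the auxiliary variables;
\item $\eta_\Omega+v$ has the same law as $\eta_\Omega$;
\item $\Av\sum_{x\in\Omega}v_xM_x^\omega(\eta)\le-c_1|\Omega|^{1/2}$.
\end{enumerate}
\end{lem}
\begin{proof}
By \eqref{mu} there is $t_*\in\supp\nu$ with $\mu^-(t_*)-\mu^+(t_*)=:4\alpha>0$. The derivative of a concave function is continuous on the set where it exists. So there is a bounded open interval $I\ni t_*$ on which $|\mu^\pm-\mu^\pm(t_*)|\le\alpha$ holds $\nu$-almost everywhere. Since $t_*$ is not isolated in $\supp\nu$, we can split $I$ into two intervals $I_1<I_2$ of positive measure. Let $t_i$ be the mean of $\nu(\cdot|I_i)$, and set $a=t_2-t_1>0$ and $p=\nu(I_2|I)$.

Say that $x\in\Omega$ has type $i$ if $\eta_x\in I_i$, and let $Y_i$ count these sites. Given $Y=Y_1+Y_2$, the variable $Y_2$ is binomial with parameters $Y,p$. Take an independent standard normal $\xi'$. Let $\omega$ be its sign, and let $Y_2'$ be the binomial$(Y,p)$ variable obtained from $\xi'$ by the increasing quantile coupling. If $Y_2'>Y_2$, choose uniformly $Y_2'-Y_2$ sites of type $1$ and give them independent new values with law $\nu(\cdot|I_2)$. If $Y_2'<Y_2$, convert $Y_2-Y_2'$ sites of type $2$ to type $1$ in the same way. Let $v$ be the change in the field. Given the set of sites with values in $I$, the new sites of type $2$ form a uniformly chosen subset of binomial size, and given the types the values are independent with laws $\nu(\cdot|I_i)$. This proves property 2.

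The conditional mean of $\sum v_xM_x^\omega$ given $\eta$ and $\xi'$ is
\begin{equation}\label{condmean}
(Y_2'-Y_2)_+\,\Theta_1^\omega-(Y_2-Y_2')_+\,\Theta_2^\omega .
\end{equation}
Here $\Theta_1^\pm$ is the average of $(t_2-\eta_x)M_x^\pm$ over the sites of type $1$, and $\Theta_2^\pm$ is that of $(\eta_x-t_1)M_x^\pm$ over the sites of type $2$ (empty averages are $0$).

The covariance of a bounded function of an i.i.d.\ field with its translate tends to zero at large distance. Its averages over $\Omega$ therefore converge in $L^2$ as $|\Omega|\to\infty$, whatever the shape of $\Omega$. So the bounded variables $\Theta_i^\pm$ converge in probability to constants. On the respective types the weights $t_2-\eta_x$ and $\eta_x-t_1$ are nonnegative with mean $a$. By \eqref{mu} the constants thus lie within $a\alpha$ of $a\mu^\pm(t_*)$.

Let $b^2=\nu(I)p(1-p)$. Jointly with $\xi'$, the variable $(Y_2'-Y_2)/(b|\Omega|^{1/2})$ converges in law to $\xi'-\xi$, with $\xi$ an independent standard normal, and its second moment is bounded. The mean of \eqref{condmean} divided by $ab|\Omega|^{1/2}$ therefore has upper limit at most
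\[
\Av\big[(\xi'-\xi)\mu^\omega(t_*)\big]+\alpha\Av|\xi'-\xi|=-\frac{4\alpha}{\sqrt{2\pi}}+\frac{2\alpha}{\sqrt\pi}<0 .\qedhere
\]
\end{proof}

\subsection{Fluctuations on many scales}

As in Ref.~\onlinecite{DW}, we deform a boundary by thin triangles of decreasing size, and use at each step only a part of the region swept out. Here the deformations are determined by the auxiliary signs. The boundary is then independent of the original field $\eta$, at which $M_x^\pm$ are evaluated.

\begin{lem}\label{lem:multi}
For large $N$ and $L=16^{2N}$ there are a random set $A$ and a bounded random field $v$, both supported in $\Gamma_L$, such that:
\begin{enumerate}
\item $A$ is independent of $\eta$, $\Av\per A\le CL$, and $v=0$ on $\partial A$;
\item $\eta+v$ has the same law as $\eta$;
\item $\Av\big[\sum_{x\in A}v_xM_x^+(\eta)+\sum_{x\notin A}v_xM_x^-(\eta)\big]\le-\frac{c_1}4LN^{3/4}$.
\end{enumerate}
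\end{lem}
\begin{proof}
Let $\theta=N^{-1/2}$ and $\ell_k=16^{1-k}L$ for $1\le k\le N$. For each $k$ and $0\le j<L/\ell_k$ take an independent copy of the auxiliary variables of Lemma~\ref{lem:block}, with sign $\omega_{k,j}$. Define functions on $[0,L]$ by $f_0=0$ and
\[
f_k(u)=f_{k-1}(u)+\theta\,\omega_{k,j}\dist(u,\ell_k\Z),\qquad j\ell_k\le u\le(j+1)\ell_k .
\]
Then $|f_k|\le8L/15$, and $|f_{k'}-f_k|\le\theta\ell_k/30$ for $k'\ge k\ge1$. Set
\begin{align*}
A&=\{x\in\Z^2:\ 0\le x_1\le L,\ -L\le x_2\le f_N(x_1)\},\\
\Omega_{k,j}&=\{x\in\Z^2:\ \tfrac14\le x_1/\ell_k-j<\tfrac34,\ |x_2-f_{k-1}(x_1)|\le\theta\ell_k/8\}.
\end{align*}
At almost every point $f_N'$ is $\theta$ times a sum of $N$ independent fair signs. So $\Av|f_N'|\le1$ and $\Av\per A\le CL$.

For $x\in\Omega_{k,j}$ and $k'\ge k$,
\begin{equation}\label{clear}
\omega_{k,j}\,(f_{k'}(x_1)-x_2)\ge\theta\ell_k\left(\tfrac14-\tfrac18-\tfrac1{30}\right)\ge\theta\ell_k/12 .
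\end{equation}
A block of level $k'>k$ lies within vertical distance $\theta\ell_k/128$ of the graph of $f_{k'-1}$. Hence all the blocks are disjoint. By \eqref{clear} those with sign $+$ lie in $A$. Since $|f_N'|\le\sqrt N$, those with sign $-$ are at distance at least $c\,\ell_N/N$ from $A$, and so for large $N$ they miss $A\cup\partial A$.

Apply Lemma~\ref{lem:block} in every block, and let $v$ be the sum of the changes. Property 1 is then established. For property 2, let $\eta^{(k)}$ be the field after the changes of levels $\le k$, and condition on the auxiliary variables of levels $<k$. This fixes the blocks of levels $\le k$. Those of level $k$ have not yet been used, so on them $\eta^{(k-1)}$ is i.i.d.\ with law $\nu$ and independent of its values elsewhere. By Lemma~\ref{lem:block}, $\eta^{(k)}$ and $\eta^{(k-1)}$ have the same conditional law, and hence the same law.

The same conditioning leaves the law of $\eta$ unchanged, so the third assertion of Lemma~\ref{lem:block} applies to each block of level $k$. For large $N$ we have $|\Omega_{k,j}|\ge\theta\ell_k^2/16$, which is uniformly large. Thus
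\[
\sum_{k,j}|\Omega_{k,j}|^{1/2}\ge NL\sqrt\theta/4=LN^{3/4}/4,
\]
which gives property 3.
\end{proof}

\section{Completing the proofs}

\subsection{Unique continuation of the single site response}

Lemma~\ref{lem:clt} concerns only field values in $\supp\nu$, whereas \eqref{mu} involves a derivative. To pass from one to the other we study
\[
g_n(t,\eta):=D_n(\eta^t)-D_n(\eta^0).
\]
We shall use the following result of Cox, Gandolfi, Griffin and Kesten~\cite{CGGK}, stated under a slightly stronger moment condition than theirs.

\begin{proposition}\label{prop:animal}
If $\Av|\eta_0|^{d+a}<\infty$ for some $a>0$, then almost surely there is $C(\eta)<\infty$ such that $\sum_{x\in S}|\eta_x|\le C(\eta)|S|$ for all finite connected $S\ni0$.
\end{proposition}

\begin{lem}\label{lem:unique}
Let $\beta<\infty$ and $d\le2$. For almost every $\eta$, every pointwise limit $g$ of convex combinations of the functions $g_n(\cdot,\eta)$ is real analytic on $\R$. If the interaction has finite range, then $g$ either is constant or takes each value only finitely many times.
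\end{lem}
\begin{proof}
By \eqref{strip} the $g_n$ extend analytically to a fixed strip around $\R$, with locally uniform bounds. Montel's theorem gives the first assertion. For the second it remains to show that a level set of a nonconstant $g$ is bounded above; replacing $t$ by $-t$ then bounds it below. Constants may depend on $\eta$, but not on $n$ or on the sign $\pm$.

In either system write $\beta H(\eta^t)=H'+U+t\kappa'$. Here $\kappa'=\beta\epsilon\kappa_0$, the operator $U$ contains the remaining terms whose support meets $X$, and $H'$ acts outside $X$. Adding a constant to $\kappa'$ does not change $g_n$. We may thus take its eigenvalues to be $0=a_0<\dots<a_q$, with spectral projections $P_j$, and we may assume $q\ge1$. Up to a bounded additive constant, $\beta g_n$ is a difference of two functions $\log Z(t)$, where
\[
Z(t)=\Tr e^{-H'-U-t\kappa'}/\Tr e^{-H'} .
\]
We shall represent $\log Z$ as the Laplace transform of a piecewise analytic measure.

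\emph{Step 1: an algebra of measures.}
Let $\Sigma$ be the set of finite sums of the $a_j$; it is locally finite. Suppose that a signed measure $\rho$ on $[0,\infty)$ consists of an atomic part $\rho_{\rm at}$ carried by $\Sigma$ and an absolutely continuous part $p(y)dy$. Let $\cD\rho$ be the distributional derivative of $p$ on $\R$. For parameters $r,T>0$, consider the space of $\rho$ for which every $\cD^m\rho$ is again of this form and
\[
\|\rho\|_{r,T}:=\sum_{m\ge0}\frac{r^m}{m!}\int e^{-Ty}\,|\cD^m\rho|(dy)<\infty .
\]
This space is complete. From $\cD(\rho*\rho')=\rho_{\rm at}*\cD\rho'+(\cD\rho)*\rho'$ we get by induction
\[
\cD^m(\rho*\rho')=\sum_{i<m}(\cD^i\rho)_{\rm at}*\cD^{m-i}\rho'+(\cD^m\rho)*\rho' .
\]
Since $m!\ge i!\,(m-i)!$, the norm is submultiplicative under convolution.

Between consecutive points of $\Sigma$ the density of $\cD^m\rho$ is $p^{(m)}$. On such an interval a bound on the norm controls $\int|p^{(m)}|$ by $Cm!\,r^{-m}$, and hence $\sup|p^{(m)}|$ by $C(m+1)!\,r^{-m}$. Thus $p$ extends analytically, with a uniform bound, to a fixed neighborhood of the \emph{closed} interval.

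\emph{Step 2: commutators.}
We have
\begin{equation}\label{comm}
\|{\rm ad}_{H'}^m\,U\|\le C^{m+1}m!\,.
\end{equation}
Indeed, expand into nested commutators of local terms, as in Ref.~\onlinecite{Robinson}. After $i$ steps the support, together with its neighborhood of the size of the interaction range, lies in a connected set of at most $C(i+1)$ sites containing the origin. If this set winds around the torus, it can be made connected in $\Z^d$ by adding $O(K_n)$ sites, and in that case $K_n\le C(i+1)$. By Proposition~\ref{prop:animal} the terms available at the next step have total norm at most $C(i+1)$. This gives \eqref{comm}.

\emph{Step 3: $Z$ as a Laplace transform.}
The Dyson series in $U$ reads
\[
Z(t)=\sum_{k\ge0}(-1)^k\sum_{j_0,\dots,j_k}\int\Phi(\tau)\,e^{-tS(\tau)}\,d\tau .
\]
The integral is over the simplex $\tau_i\ge0$, $\tau_0+\dots+\tau_k=1$, of volume $1/k!$, and
\[
S(\tau)=\sum_ia_{j_i}\tau_i,\qquad
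\Phi(\tau)=\frac{\Tr\big[P_{j_0}e^{-\tau_0H'}UP_{j_1}e^{-\tau_1H'}\cdots UP_{j_k}e^{-\tau_kH'}\big]}{\Tr e^{-H'}} .
\]
So $Z(t)=\int e^{-ty}\rho(dy)$, where $\rho$ is the signed sum of the images under $S$ of the measures $\Phi\,d\tau$.

In the coordinates $u_i=\tau_0+\dots+\tau_{i-1}$, $1\le i\le k$, differentiation in $u_i$ replaces the $i$th factor $U$ by $-[H',U]$. H\"older's inequality and \eqref{comm} give $|\partial_u^{\boldsymbol\alpha}\Phi|\le C^{k+|\boldsymbol\alpha|}\boldsymbol\alpha!$ for every multi-index $\boldsymbol\alpha$. There are at most $2^{k+l}$ multi-indices of order $l$. Hence any $l$-fold derivative of $\Phi$ along vectors with uniformly bounded $u$-components is at most $C^{k+l}l!$.

Now consider the image under $S$ of a smooth density $\Psi$ on a face of the simplex. If $S$ is constant on the face, the image is an atom at one of the $a_j$, and $\cD$ annihilates it. Otherwise the image is absolutely continuous. In that case choose two variables $\tau_i,\tau_{i'}$ of the face with $a_{j_i}\ne a_{j_{i'}}$, and let
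\[
w=(\partial_{\tau_i}-\partial_{\tau_{i'}})/(a_{j_i}-a_{j_{i'}}).
\]
This vector has bounded $u$-components, and $wS=1$. Integration by parts along $w$ shows that the derivative of the image is a sum of three images: that of $w\Psi$ on the same face, and those of $\pm\Psi/(a_{j_i}-a_{j_{i'}})$ on the subfaces $\tau_i=0$ and $\tau_{i'}=0$.

Applying $\cD^m$ to one term of the series therefore gives at most $3^m$ measures. One which comes from a face of codimension $l\le\min(m,k)$ has total variation at most $C^{k+m}m!/(k-l)!$. Summing over $j_0,\dots,j_k$ and $k$,
\begin{equation}\label{Dm}
|\cD^m\rho|(\R)\le C^{m+1}m!\,.
\end{equation}

\emph{Step 4: the logarithm and the limit.}
By \eqref{lip} the mass of $\rho$ at $0$ satisfies
\[
c_0=\lim_{t\to\infty}Z(t)\ge e^{-\|U\|}/\dim\mathcal H_X,
\]
where $\mathcal H_X$ is the Hilbert space of $X$. Write $\rho=c_0(\delta_0+\tilde\rho)$. The atoms of $\tilde\rho$ lie in $[a_1,\infty)$, and by \eqref{Dm} with $m=1$ its density is bounded. Choosing $T$ large and $r$ small, we get $\|\tilde\rho\|_{r,T}\le1/2$ from \eqref{Dm}. For $t\ge T$, the function $\log Z(t)$ is then the Laplace transform of
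\[
(\log c_0)\,\delta_0-\sum_{k\ge1}(-\tilde\rho)^{*k}/k,
\]
whose norm is uniformly bounded.

The same kind of representation holds for convex combinations of the $g_n$. By Step 1 and Montel's theorem, a subsequence of the representing measures converges in total variation on bounded intervals, and for $t>T$ their tails are uniformly negligible. So for any constant $g_0$,
\[
g(t)-g_0=\int e^{-ty}\rho_\infty(dy),\qquad t>T,
\]
where $\int e^{-Ty}|\rho_\infty|(dy)<\infty$, the atoms of $\rho_\infty$ lie in $\Sigma$, and its density is analytic on each closed interval between consecutive points of $\Sigma$.

If $\rho_\infty=0$, then $g\equiv g_0$ by analyticity. Otherwise let $y_0=\min\supp\rho_\infty$. Either $\rho_\infty$ has an atom at $y_0$, or its density has a fixed strict sign on some interval $(y_0,y_0+\delta)$. This part dominates the integral as $t\to\infty$, so $g(t)\ne g_0$ for all large $t$.
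\end{proof}

\subsection{Proof of Theorem~\ref{thm:law}}

By Lemma~\ref{lem:clt} all $G_A$ vanish. For $A=\{0\}$ this says that $\varphi^+-\varphi^-$ is constant on $\supp\nu$. If $\nu$ has no atoms, then $\nu$-almost every point is a non-isolated point of the support at which both $\varphi^\pm$ are differentiable. There $\mu^+=\mu^-$, and \eqref{mu} gives $m_+=m_-$.

Now let $\beta<\infty$ and let $\supp\nu$ be infinite. The functions
\[
g_n(\eta_0,\eta)-\int g_n(t,\eta)\,\nu(dt)
\]
are bounded in $L^2$. Their conditional averages given $\eta_A$, for $A\ni0$, equal $G_{n,A}-G_{n,A\setminus\{0\}}$, which tends to $0$. So they tend weakly to $0$. By Mazur's lemma there are convex combinations $\hat g_j$ of the $g_n$, $n\ge j$, for which the convergence holds almost surely.

The $\hat g_j(\cdot,\eta)$ do not depend on $\eta_0$, vanish at $t=0$, and are $2\epsilon$-Lipschitz. By Fubini's theorem, for almost every $\eta$ each of their subsequential limits is constant $\nu$-almost everywhere, and hence on $\supp\nu$. By Lemma~\ref{lem:unique} it vanishes identically. (If $\supp\nu$ has a finite accumulation point, analyticity alone suffices.) Thus $\hat g_j(t,\eta)\to0$ for all $t$. Averaging over $\eta$ gives $\varphi^+=\varphi^-$ on $\R$, and again $m_+=m_-$. \qed

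\subsection{Proof of Theorem~\ref{thm:range}}

Suppose $m_+<m_-$, and take $A$ and $v$ from Lemma~\ref{lem:multi}. Apply \eqref{surface} with $\zeta=\eta$, $\zeta'=\eta+v1_{A^c}$ and the perturbation $v1_A$, and then use \eqref{concave}:
\begin{align*}
F_n^-(\eta+v)-F_n^-(\eta)
&\le[F_n^+(\eta+v1_A)-F_n^+(\eta)]+[F_n^-(\eta+v1_{A^c})-F_n^-(\eta)]\\
&\qquad+4V_A(\eta)+4\delta_n|A|\\
&\le\epsilon\sum_{x\in A}v_xm^+_{n,x}(\eta)+\epsilon\sum_{x\notin A}v_xm^-_{n,x}(\eta)+4V_A(\eta)+4\delta_n|A| .
\end{align*}
The left side has mean zero, since $\eta+v$ and $\eta$ have the same law. As $A$ is independent of $\eta$, \eqref{AvV} and Jensen's inequality give $\Av V_A\le CL(1+s(L))$. We average and let $n\to\infty$ at fixed $L$, using the weak convergence of $m^\pm_{n,x}$, to obtain
\[
0\le-\tfrac14\epsilon c_1LN^{3/4}+CL(1+s(L)).
\]
Thus $s(16^{2N})\ge cN^{3/4}$ for all large $N$. Since $s$ is nondecreasing, this contradicts \eqref{crit}. \qed

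\subsection{Proof of Theorem~\ref{thm:sharp}}

Let $\beta<\infty$ and $\supp\nu=\{t_1,\dots,t_k\}$, and put $z_i=e^{-\beta\epsilon t_i}$. Define
\[
P(z)=(z-z_1)\prod_{i>1}(z-z_i)^2,\qquad P_0(z)=C\sum_{a=0}^{2k-1}z^a,
\]
with $C$ so large that $P_0\pm P$ have positive coefficients. Give each site the states $(\sigma,a)$ with $\sigma=\pm1$ and $0\le a<2k$. Let $\kappa=a$, and define a single site energy $Q$ by
\[
\sum_ae^{-\beta Q(\sigma,a)}z^a=P_0(z)+\sigma P(z).
\]
Couple neighboring signs ferromagnetically, with $\beta J$ above the Ising critical value. Summing over $a$ gives weights $e^{c_x(h)\pm b_x(h)}$ as in Section~\ref{sec:bimodal}. Here $b_x(0)=0$, and $b_x'(0)\ne0$ exactly when $\eta_x=t_1$. So $\Av b_0'(0)\ne0$, and \eqref{kink} shows that $\F$ is not differentiable at $0$.

If $\beta=\infty$ and $\nu$ has an atom at $t_1$, take independent spins with $\kappa=\sigma$ and $Q=-\epsilon t_1\sigma$. Then $\F(h)=-\Av|h+\epsilon(\eta_0-t_1)|$, which has a kink at $0$. The second part of the theorem is proven in the Appendix. \qed

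\appendix
\renewcommand{\theequation}{A.\arabic{equation}}
\section{Long range order at the threshold decay rate}

We use the Peierls argument of Ding and Zhuang~\cite{DZ}, in which fields are flipped together with spins, and contours of the Fr\"ohlich--Spencer type~\cite{FS}. This combination was applied to long range models in Refs.~\onlinecite{ABM,DHM}. The additional ingredient needed to reach $\gamma=1/4$ is Lemma~\ref{lem:gauss}.

Write $\eta(A)=\sum_{x\in A}\eta_x$ and $\cE(A)=\sum_{x\in A,\,y\notin A}J(x-y)$. For finite nonempty $A$ we have $\cE(A)\ge c\per A$ and $\cE(A)>2$. We quote two results about standard Gaussian fields.

\begin{proposition}\label{prop:LS}
For a square $\Lambda$ of side $m\ge4$ and all $u>0$,
\[
\Prob\Big(\max_{\emptyset\ne A\subset\Lambda}|\eta(A)|/\per A>C(\log m)^{3/4}+u\Big)\le2e^{-u^2/2}.
\]
\end{proposition}
This form of the Leighton--Shor bound is given for connected sets in Ref.~\onlinecite{DW}, Sec.~2.4. It extends to all sets because $\eta(A)$ and $\per A$ are additive over components.

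\begin{proposition}\label{prop:Tal}
Let $\cA\ni\emptyset$ be a finite family of finite sets. Suppose that $\Xi_\emptyset=0$ and $\Prob(|\Xi_A-\Xi_{A'}|>u)\le2\exp(-u^2/(2a^2|A\triangle A'|))$ for all distinct $A,A'\in\cA$ and $u>0$. Then, with probability at least $1-Ce^{-u^2}$,
\[
\max_{\cA}|\Xi_A|\le Ca\big(\Av\max_{\cA}\eta(A)+u\max_{\cA}|A|^{1/2}\big).
\]
\end{proposition}
This combines the generic chaining bound with Talagrand's majorizing measure theorem (Ref.~\onlinecite{Ver}, Theorems 8.5.5 and 8.6.1).

\subsection{Contours}

For a configuration with finitely many minus spins, consider the connected components of the set of dual edges which separate opposite spins. Starting from these, merge two clusters $\cC,\cC'$ whenever
\[
\dist(\cC,\cC')\le M_0\min(|\cC|,|\cC'|)^2,
\]
in some fixed order, until no such pair remains. Here $|\cC|$ is the number of edges and $M_0\ge8$ is a large constant. Call the final clusters contours. Each contour is the edge boundary of a unique finite set $A(\cC)$, with $|A(\cC)|\le|\cC|^2$. The spin $\sigma_x$ is $-1$ exactly when $x$ lies in an odd number of these sets.

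\begin{lem}\label{lem:energy}
If $M_0$ is large enough and $\cC$ is a contour of $\sigma$, then flipping the spins in $A=A(\cC)$ lowers the interaction energy by at least $\cE(A)$.
\end{lem}
\begin{proof}
The decrease is $2\cE(A)-4\sum J(x-y)$, where the sum is over the pairs $x\in A$, $y\notin A$ whose spins differ after the flip. Each such pair is also separated by another contour $\cC'$. If $|\cC'|\ge|\cC|$, then $|x-y|>M_0|\cC|^2$. These pairs contribute at most $C|A|/(M_0|\cC|^2)\le C\cE(A)/M_0$.

Let $w(x)$ be the sum of $J(x-y)$ over the sites $y$ on the other side of $\cC$ from $x$, so that $\sum_xw(x)=2\cE(A)$. The remaining pairs contribute at most the sum of $w$ over the sets $A(\cC')$ with $|\cC'|<|\cC|$. Consider those with $2^j\le|\cC'|<2^{j+1}$, and put $r_j=M_04^{j-1}$. A point $x\in A(\cC')$ is within $2^{j+1}\le r_j$ of $\cC'$, hence farther than $3r_j$ from $\cC$. So $w(x)$ is at most $C$ times the average of $w$ over the ball of radius $r_j$ about $x$. Balls which belong to different contours of this size class are disjoint, so no site lies in more than $4^{j+1}$ balls. The class thus contributes at most $C4^jr_j^{-2}\cE(A)$. The sum over $j$ is at most $C\cE(A)/M_0^2$.
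\end{proof}

For $R$ a power of $2$, an $R$-square is a cell of the standard partition of $\Z^2$ into squares of side $R$. Let $[\cC]_R$ be the set of $R$-squares which contain a site adjacent to an edge of $\cC$.

\begin{lem}\label{lem:entropy}
Let $n\ge2$. The contours with $|\cC|\le n$ and $0\in A(\cC)$ lie within distance $Cn^3$ of the origin. For them, both the cardinality of $[\cC]_R$ and the logarithm of the number of possible sets $[\cC]_R$ are at most $C(\log n+nR^{-1/4})$. In particular there are at most $e^{Cn}$ such contours.
\end{lem}
\begin{proof}
For $\ell\ge1$, link two edges of $\cC$ if their distance is at most $\ell$. Suppose this yields several components, and let $\mathcal K$ be one of them. Consider the first merger that creates a cluster which meets $\mathcal K$ without being contained in it. It joins a subset of $\mathcal K$ to a cluster disjoint from $\mathcal K$, so $\ell<M_0|\mathcal K|^2$.

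Taking $\ell=M_0n^2$ gives $\diam\cC\le Cn^3$. In general there are at most $1+Cn\ell^{-1/2}$ components. By traversing a spanning tree, each is covered by $C(1+|\mathcal K|/\ell)$ squares of side $\ell^2$. With $\ell=R^{1/2}$ we get $|[\cC]_R|\le C(1+nR^{-1/4})$. Given $[\cC]_{2R}$, there are at most $16^{|[\cC]_{2R}|}$ choices of $[\cC]_R$. Multiplying over the $O(\log n)$ relevant scales gives the count. Finally, $[\cC]_1$ determines $\cC$ up to $e^{Cn}$ choices.
\end{proof}

\subsection{The field enclosed by a contour}

Let $\cA_n$ consist of $\emptyset$ and all the sets $A(\cC)\ni0$ with $\cE(A(\cC))\le n$. Their contours have at most $Cn$ edges.

\begin{lem}\label{lem:gauss}
For $n\ge2$,
\[
\max_{\cA_n}|A|^{1/2}\le Cn(\log n)^{-3/4},\qquad \Av\max_{\cA_n}\eta(A)\le Cn .
\]
\end{lem}
\begin{proof}
Let $\Delta(z)=|A\triangle(A+z)|$ and $p_i=8^{-i}\sum_{2^i\le|z|<2^{i+1}}\Delta(z)$. Since $2\cE(A)=\sum_zJ(z)\Delta(z)$,
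\begin{equation}\label{Ep}
\cE(A)\ge c\sum_{i\ge0}(1+i)^{-1/4}p_i .
\end{equation}
The function $\Delta$ is even and subadditive. For $z$ a unit lattice vector, or $|z|\le2^{i-2}$, average the inequality $\Delta(z)\le\Delta(y)+\Delta(y-z)$ over those $y$ for which both $y$ and $y-z$ lie in the $i$th annulus. This gives $\Delta(z)\le C2^ip_i$. By subadditivity,
\begin{equation}\label{Dp}
\Delta(z)\le C|z|\,p_i\qquad\text{whenever }|z|\ge2^i .
\end{equation}
As $\sum_z|A\cap(A+z)|=|A|^2$, some $z$ with $|A|^{1/2}\le|z|\le4|A|^{1/2}$ has $\Delta(z)\ge|A|$. Then \eqref{Ep} and \eqref{Dp} give $\cE(A)\ge c|A|^{1/2}[\log(2+|A|)]^{3/4}$, which implies the first assertion.

Let $R_0=1$ and $R_k=2^{2^k}$ for $k\ge1$. Let $f_k$ be the function obtained by averaging $1_A$ over $R_k$-squares, so that almost surely $\eta(A)=\sum_{k\ge0}(\eta,f_k-f_{k+1})$. Write $\TV(f)=\sum_{\langle x,y\rangle}|f(x)-f(y)|$. By \eqref{Dp},
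\[
\TV(f_k)\le R_k^{-1}[\Delta(R_ke_1)+\Delta(R_ke_2)]\le Cp_i\qquad\text{for }2^i\le R_k .
\]
Using this in \eqref{Ep} for $2^{k-1}<i\le2^k$, and for $i=0$ when $k=0$, we obtain
\begin{equation}\label{TVsum}
\sum_{k\ge0}2^{3k/4}\TV(f_k)\le C\cE(A).
\end{equation}

Fix $k$ and put $R=R_{k+1}$. For an $R$-square $S$ let $g_S=(f_k-f_{k+1})1_S$. It has mean zero, vanishes unless $S\in[\cC]_R$, and satisfies $\TV(g_S)\le4R^2$. Also $\sum_S\TV(g_S)\le C\TV(f_k)$. Indeed, summation along rows and columns bounds the boundary values of $g_S$ in terms of $R^{-1}\|g_S\|_1$ and the variation inside $S$, and the Poincar\'e inequality bounds the former by a multiple of the latter.

Let $Y_S$ be the maximum of $|\eta(B)|/\per B$ over nonempty unions $B$ of $R_k$-squares in $S$. Decomposing $g_S$ into level sets gives $|(\eta,g_S)|\le Y_S\TV(g_S)$. By Gaussian scaling, Proposition~\ref{prop:LS} applies to $Y_S$ with $m=R/R_k$. For a suitable $C_1$ the independent variables $y_S=(Y_S-C_12^{3k/4})_+$ therefore satisfy
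\[
\Prob(y_S>u)\le2\pi_k\,e^{-u^2/2},\qquad\pi_k:=\exp(-2^{3k/2}/2),
\]
and we have
\[
(\eta,f_k-f_{k+1})\le C2^{3k/4}\TV(f_k)+4R^2\sum_{S\in[\cC]_R}y_S .
\]
By \eqref{TVsum} the first terms add up to at most $Cn$. For the second terms, note that $\pi_k$ decays faster than any power of $R_{k+1}$.

If $R>n^{1/3}$, we sum over all squares within distance $Cn^3$ of the origin. The mean is at most $CR^{20}\pi_k$, which is summable in $k$.

If $R\le n^{1/3}$, we group the $R$-squares into $R^{12}$-squares $S'$, and put $\bar y_{S'}=\sum_{S\subset S'}y_S$. Then $\Av e^{\bar y_{S'}}\le(1+C\pi_k)^{R^{24}}\le C$. Jensen's inequality and Lemma~\ref{lem:entropy} give
\[
\Av\max_{\cC}\sum_{S'\in[\cC]_{R^{12}}}\bar y_{S'}
\le\log\sum_{\mathcal S}C^{|\mathcal S|}\le C(\log n+nR^{-3}),
\]
where $\mathcal S$ ranges over the possible sets $[\cC]_{R^{12}}$. After multiplication by $4R^2$, the sum over these $k$ is at most $C(n^{2/3}\log n+n)\le Cn$.
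\end{proof}

\subsection{The Peierls estimate}

Let $\beta<\infty$ and $\epsilon>0$, and let $F(\eta)$ be the free energy at $h=0$ of a square $\Lambda\ni0$ with plus boundary conditions. Let $\eta^A$ be $\eta$ with its signs reversed in $A$, and put $\Xi_A=F(\eta)-F(\eta^A)$. As a function of the fields in $A\triangle A'$, the difference $\Xi_A-\Xi_{A'}$ is odd and has Euclidean Lipschitz constant at most $2\epsilon|A\triangle A'|^{1/2}$. By Gaussian concentration, Proposition~\ref{prop:Tal} applies with $a=2\epsilon$. Together with Lemma~\ref{lem:gauss} it gives, for small $\epsilon$,
\[
\Prob\big(\max_{\cA_n}|\Xi_A|>n/4\big)\le C\exp\big(-c\,\epsilon^{-2}(\log n)^{3/2}\big).
\]
We sum this over $n=2,4,8,\dots$. For small $\epsilon$, with probability at least $7/8$, we have $\Xi_A\le\cE(A)/2$ for every $A=A(\cC)\ni0$. (For $\epsilon=0$ this is trivially true.)

Flipping both the spins and the fields in $A$ leaves the field term unchanged. By Lemma~\ref{lem:energy}, on the above event the Gibbs probability that $\cC$ is a contour is at most
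\[
e^{-\beta\cE(A)+\beta\Xi_A}\le e^{-c\beta|\cC|}.
\]
By Lemma~\ref{lem:entropy} the Gibbs probability of $\sigma_0=-1$ is then at most $1/8$ for large $\beta$. The estimates are uniform in $\Lambda$, so $\Av\langle\sigma_x\rangle\ge1/2$ for all $x\in\Lambda$. Now \eqref{concave} and the symmetry $\F(h)=\F(-h)$ give
\[
\F(h)\le\F(0)-|h|/2 .
\]
This inequality persists as $\beta\to\infty$, which completes the proof of Theorem~\ref{thm:sharp}. \qed

\end{document}
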